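\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4wide}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Existence, Uniqueness and Approximation of a Stochastic Schr\"odinger
Equation on an Infinite Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the jump stochastic Schr\"odinger equation of an infinite quantum spin
system with photodetectors throughout the lattice. Infinitely many jumps occur in
every time interval, and each of them updates the whole state.

On the chain we prove that the equation is well posed for all times, for every
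finite range model and every pure product initial state. No assumption is made on
the relative strength of interaction and measurement. The solution is pathwise
unique, it is a pure state, and it is the limit of quantum repeated measurements.
The main estimate is an analogue of Araki's theorem for quantum trajectories: in
one dimension, conditional correlations decay exponentially at every finite time.
In dimension two or more the equation is well posed for a short time, and
uniqueness can be lost at a finite critical time.
\end{abstract}

\section*{Introduction}

When the emissions of a quantum system are counted, its state conditioned on the
clicks is a random process, called a \textit{quantum trajectory}. It solves a
\textit{stochastic Schr\"odinger equation}, or \textit{Belavkin equation}. For the
expectation $\rho_t(a)$ of an observable $a$, this equation reads
\begin{equation}\label{belavkin}
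d\rho_t(a)=\rho_t(\cL a)\,dt+\sum_j\left[\frac{\rho_{t-}(C_j^\star aC_j)}
{\rho_{t-}(C_j^\star C_j)}-\rho_{t-}(a)\right]
\Big(dN_j(t)-\rho_t(C_j^\star C_j)\,dt\Big).
\end{equation}
Here $\cL$ is the Lindblad generator, $C_j$ is the jump operator of the detector
$j$, and $N_j$ is a counting process with intensity $\rho_t(C_j^\star C_j)$.

For a qubit, Pellegrini \cite{P1} defined the equation by means of a Poisson
random measure, solved it from one jump to the next, and derived it from quantum
repeated measurements. There is now a theory in finite dimension \cite{P2}, on
Hilbert spaces \cite{BH,MR}, and in the mean field limit \cite{BGH,Ko}. Much of
the current interest in quantum trajectories concerns lattice systems with
detectors everywhere, and their behaviour in large volume (see the review
\cite{HMOF}). We know of no existence or uniqueness result for the equation of
the infinite lattice.

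The averaged evolution, generated by $\cL$, exists in every dimension thanks to
Lieb--Robinson bounds \cite{NVZ}. The conditioned evolution is harder. There is no
first jump, so the construction of \cite{P1} cannot start. The sum in
(\ref{belavkin}) is infinite even for a local $a$, because a click anywhere gives
information on $a$. Above all, conditioning has no light cone. In an Ising chain
evolved for a fixed time, ideal measurements of the inner spins leave the two end
spins maximally entangled, whatever the length \cite{BR}. For two-dimensional
random circuits, physical arguments predict that such correlations appear at a
finite critical time \cite{BBA}. Related transitions occur in classical filtering
\cite{RvH}.

In this article we treat all bounded finite range models with counting detectors,
started from a pure product state. The answer depends on the dimension.
\begin{itemize}
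\item On a chain, conditional correlations decay exponentially at every finite
time, uniformly in the length (Theorem \ref{araki}). So detectors with bounded
rates cannot produce long range order or long range entanglement in finite time.
\item On $\Z$, equation (\ref{belavkin}) has a unique solution for all times, and
this solution is a pure state (Theorem \ref{exist}). Uniqueness also holds path by
path for given Poisson measures (Theorem \ref{strong}).
\item On $\Z^d$ with $d\geq2$, there is a unique solution for a short time
(Theorem \ref{exist}). For a translation invariant nearest neighbour model,
uniqueness holds exactly up to time $\log2$ (Theorem \ref{counter}).
\item In the cases covered by Theorem \ref{exist}, the solution is the limit of
quantum repeated measurements in finite boxes. The time step and the size of the
box may go to their limits at any relative speed (Theorem \ref{approx}).
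\end{itemize}
Diffusive measurements and undetected emissions are not treated.

Theorem \ref{araki} is the core of the article. It is not perturbative. Jump
operators may be singular, so the invertibility used by Araki \cite{Ar} for Gibbs
states is not available. We use blocks of length $\ell$ in which no detector
clicks. Such a block has probability at least $e^{-O(\ell)}$. An invertible change
of variables, local to the block, turns it into a link of strength
$e^{-\ell\log\ell+O(\ell)}$. The second quantity is much smaller than the first,
and this allows us to cut the chain.

Several tools are borrowed. Lemma \ref{local} is a form of Araki's locality
estimate, and block decompositions of the same kind appear in \cite{HHKL}. The
exchange of two copies comes from disagreement percolation \cite{vdB}. It is
related to the exterior squares of \cite{BFPP}, which also cancel the Born weight.
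We combine it with fractional moments \cite{AM} and with an expansion similar to
the fault paths of \cite{AKP}. The passage from weak to strong convergence at
extreme points is familiar from \cite{Vi}. The model of Theorem \ref{counter},
with its description by percolation, is a case of the one in \cite{LB}. What we add
there is the second solution.
\bigskip

The article is organized as follows. Section 1 presents the discrete and
continuous models in a finite box. Section 2 proves the decay of conditional
correlations. Section 3 defines the equation on $\Z^d$ and settles existence and
uniqueness. Section 4 proves the convergence of the discrete model.

\section{Quantum trajectories in a finite box}

\subsection{Quantum repeated measurements on a lattice}\label{discrete}

Each site of $\Z^d$ carries the space $\mathbb{C}^q$. Let $\mathfrak A$ be the
norm closure of the local observables. Its set of states $\cS$ is convex, compact
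and metrizable for the weak-$\star$ topology. A state is \textit{pure} if it is an
extreme point of $\cS$. Throughout, the initial state $\rho_0$ is a product of
pure states.

To each $x\in\Z^d$ we attach a \textit{term}. It consists of a self-adjoint
operator $H_x$ and finitely many operators $C_j$, $j\in J_x$, all acting on the
cube $X_x=x+\{0,1\}^d$. We assume that
$$\Vert H_x\Vert+\sum_{j\in J_x}\Vert C_j\Vert^2\leq g\qquad\textrm{for all }x.$$
Every bounded finite range model takes this form after grouping sites. We put
$$K_x=-iH_x-\frac12\sum_{j\in J_x}C_j^\star C_j,\qquad
\cL a=\sum_x\Big(K_x^\star a+aK_x+\sum_{j\in J_x}C_j^\star aC_j\Big).$$
For a local $a$, only the cubes meeting its support contribute. In a finite box
$\Lambda$ we keep the terms with $X_x\subset\Lambda$, and we write $J(\Lambda)$ for
their detectors. A state of the box is extended to $\mathfrak A$ by $\rho_0$
outside. An index $L$ refers to the box $\Lambda_L=[-L,L]^d$.

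The discrete model is the lattice version of the one in \cite{AP,P1}. Split the
terms into $2^d$ groups according to $x$ modulo $2$, so that the cubes of a group
are disjoint. During a step of length $h$, the groups act one after the other. The
term $x$ first applies $e^{-ihH_x}$. Then, for each $j\in J_x$, a fresh qubit in
the state $|0\rangle$ interacts with the system through
$$\exp\Big(\sqrt h\,\big(C_j\otimes|1\rangle\langle0|-C_j^\star\otimes
|0\rangle\langle1|\big)\Big)$$
and is measured in the basis $|0\rangle,|1\rangle$. The two Kraus operators are
\begin{equation}\label{kraus}
I-\frac h2C_j^\star C_j+O(h^2\Vert C_j\Vert^4)\qquad\textrm{and}\qquad
\sqrt h\,C_j+O(h^{3/2}\Vert C_j\Vert^3).
\end{equation}
The outcome $1$ is recorded as a click of $j$ at the end of the step. We write
$N^{h,L}$ for the record of clicks and $\rho^{h,L}_t$ for the state after
$\lfloor t/h\rfloor$ steps.

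\subsection{The continuous model}

Fix a box $\Lambda$, let $\psi$ be the initial vector, and let $K$ be the sum of
the $K_x$ of the box. A \textit{record} on $[0,t]$ is a finite list $\omega$ of
clicks $(s_1,j_1),\ldots,(s_n,j_n)$ with $s_1<\cdots<s_n$. Let $\nu$ be the measure
$\sum_n\sum_{j_1,\ldots,j_n}ds_1\cdots ds_n$ on records. It is the product of the
same measures for the individual detectors. Put
$$V_t(\omega)=e^{(t-s_n)K}C_{j_n}\cdots C_{j_1}e^{s_1K},\qquad
\sigma(\omega)=V_t(\omega)|\psi\rangle\langle\psi|V_t(\omega)^\star.$$
The law of the record is $P^\Lambda(d\omega)=\Tr[\sigma(\omega)]\,\nu(d\omega)$,
and $\rho^\Lambda_t=\sigma/\Tr[\sigma]$ is the solution of (\ref{belavkin}) in the
box \cite{Da,BH,P2}.

We shall modify the coefficients of this evolution. The following lemma controls
the norm, together with the number of regions without clicks.

\begin{lem}\label{norm}
Let $\varphi_s(\omega)$ start from a unit vector, follow
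$\varphi'=\tilde K(s)\varphi$ between clicks, and be multiplied by $\tilde C_j(s)$
at a click of $j$. Assume that the coefficients are continuous and that
$\tilde K+\tilde K^\star+\sum_j\tilde C_j^\star\tilde C_j\leq\beta$. Let
$I_1,\ldots,I_n$, $n\geq0$, be disjoint sets of detectors with
$\sum_{j\in I_i}\Vert\tilde C_j\Vert^2\leq\gamma$. Let $Q_s$ be the set of $i$ such
that $I_i$ has no click in $[0,s]$. Then, for $0\leq\theta<1$,
$$\int(1-\theta)^{|Q_t|}\,\Vert\varphi_t\Vert^2\,d\nu\leq
e^{\beta t}\,(1-\theta e^{-\gamma t})^n.$$
\end{lem}
\begin{pf}
Put $y=\theta e^{-\gamma(t-s)}$, $w_s=(1-y)^{|Q_s|}$ and
$F(s)=\int w_s\Vert\varphi_s\Vert^2d\nu$, the integral being over records on
$[0,s]$. If $w_s^j$ is the value of $w_s$ after one more click of $j$, then
$$F'(s)=\int\Big(\partial_sw_s\,\Vert\varphi_s\Vert^2+w_s\langle\varphi_s,
(\tilde K+\tilde K^\star)\varphi_s\rangle+\sum_jw_s^j\,
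\Vert\tilde C_j\varphi_s\Vert^2\Big)d\nu.$$
We have $\partial_sw_s=-\gamma|Q_s|\,y(1-y)^{|Q_s|-1}$. The difference $w^j_s-w_s$
equals $y(1-y)^{|Q_s|-1}$ if $j\in I_i$ with $i\in Q_s$, and vanishes otherwise.
Hence $F'\leq\beta F$.
\end{pf}

\section{Decay of conditional correlations}

\subsection{Two copies of the system}

For a box $W\subset\Lambda$, let $\cF^W_t$ be generated by the clicks of $J(W)$ up
to time $t$, and put $\pi^{\Lambda,W}_t=\E^\Lambda[\rho^\Lambda_t\,|\,\cF_t^W]$.
Given a box $A\subset\Lambda$ and an integer $r\geq0$, let $W$ be the set of sites
of $\Lambda$ within distance $r$ of $A$ for the maximum norm. Let
$B=\Lambda\setminus W$. We study
$$\Delta^\Lambda_t(A,r)=\E^\Lambda\big\Vert(\rho^\Lambda_t)_{A\cup B}-
(\pi_t^{\Lambda,W})_A\otimes(\rho^\Lambda_t)_B\big\Vert_1,$$
where the subscripts denote reduced density matrices. This quantity measures the
dependence of $A$ both on the distant sites and on the distant clicks. Indeed, for
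$a$ on $A$ and $b$ on $B$ of norm at most one,
\begin{equation}\label{conseq}
\E^\Lambda\big|\rho^\Lambda_t(a)-\pi_t^{\Lambda,W}(a)\big|\leq\Delta,\qquad
\E^\Lambda\sup_b\big|\rho^\Lambda_t(ab)-\rho^\Lambda_t(a)\rho^\Lambda_t(b)\big|
\leq2\Delta.
\end{equation}

Take two copies of the box. For $Y\subset\Lambda$, let $F_Y$ be the unitary
operator which exchanges the two copies of the sites of $Y$. For an operator
$\zeta$ on the two copies, let $\Gamma(\zeta)$ be the partial trace of
$\zeta-F_A\zeta F_A$ over everything except $A\cup B$ in the first copy. Then
$$\Gamma(\sigma\otimes\sigma')=\Tr[\sigma']\,\sigma_{A\cup B}-\sigma'_A\otimes
\sigma_B,\qquad\Vert\Gamma(\zeta)\Vert_1\leq2\Vert\zeta\Vert_1.$$
The sites of $W\setminus A$ are traced out in both copies, so
\begin{equation}\label{sign}
\Gamma(F_Y\zeta F_Y)=-\Gamma(\zeta)\qquad\textrm{if }A\subset Y\subset W.
\end{equation}
Write a record as $\omega=(u,v)$, where $u$ consists of the clicks of $J(W)$.

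\begin{lem}\label{copies}
We have
$$\Delta\leq\sqrt2\int\nu(du)\left(\iint\big\Vert\Gamma\big(\sigma(u,v)\otimes
\sigma(u,v')\big)\big\Vert_1\,\nu(dv)\,\nu(dv')\right)^{1/2}.$$
\end{lem}
\begin{pf}
Let $p(u)=\int\Tr[\sigma(u,v)]\nu(dv)$. Given $u$, the conditional expectation of
the norm which defines $\Delta$ is
$$D(u)=p(u)^{-2}\int\Big\Vert\int\Gamma\big(\sigma(u,v)\otimes\sigma(u,v')\big)
\nu(dv')\Big\Vert_1\nu(dv).$$
Since $D\leq2$, we get $\Delta=\int pD\,d\nu\leq\sqrt2\int p\sqrt D\,d\nu$, and the
factors $p$ cancel.
\end{pf}

We shall embed $V_t$ in a family $V(z)$, entire in $z\in\mathbb{C}^I$ for a finite
set $I$, with $V(1,\ldots,1)=V_t$. Put
$\sigma(z)=V(z)|\psi\rangle\langle\psi|V(\bar z)^\star$. For disjoint
$S,O\subset I$, define $\sigma[S,O]$ as follows. In each variable of $S$ take the
value at $1$ minus the value at $0$. Set the variables of $O$ to $0$ and the
remaining ones to $1$. With $\sigma_S=\sigma[S,I\setminus S]$, we have
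\begin{equation}\label{mobius}
\sigma[S,O]=\sum_{S\subset U\subset I\setminus O}\sigma_U,\qquad
\sigma_S=\sum_{U\supset S}(-1)^{|U\setminus S|}\,\sigma[U,\emptyset].
\end{equation}
In particular $\sigma=\sum_S\sigma_S$. An entire function satisfies
$f(1)-f(0)=\frac1{2\pi i}\oint\frac{f(z)\,dz}{z(z-1)}$ on the circle $|z|=R>1$.
Moreover $\Vert\sigma(z)\Vert_1=\Vert V(z)\psi\Vert\,\Vert V(\bar z)\psi\Vert$. So,
for every weight $w(\omega)\geq0$,
\begin{equation}\label{cauchy}
\int w\,\Vert\sigma[S,O]\Vert_1\,d\nu\leq(R-1)^{-|S|}\,\sup_z\int w\,
\Vert V(z)\psi\Vert^2\,d\nu,
\end{equation}
where $|z_i|=R$ on $S$, $z_i=0$ on $O$ and $z_i=1$ elsewhere.

\subsection{The chain at an arbitrary time}

Let $d=1$, so that the terms live on bonds. Fix $\ell\geq1$. A \textit{block} is a
set of $2\ell+2$ consecutive sites. It has $2\ell+1$ inner bonds, one of which is
central, and two boundary bonds. Let $K^{(k)}$ be the sum of the $K_x$ over the
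bonds at distance at most $k$ from the central bond. Let $\hat K^{(k)}$ be the same
sum without the central bond. Put
$$\Theta(s)=e^{sK^{(\ell)}}e^{-s\hat K^{(\ell)}},\qquad m=e^{(2\ell+1)gt},\qquad
\varepsilon=4m^2\,\frac{(4gt)^\ell}{\ell!}.$$
The operator $\Theta(s)$ acts on the block only.

\begin{lem}\label{local}
For $0\leq s\leq t$ we have $\Vert\Theta(s)^{\pm1}\Vert\leq m$. For every operator
$b$ on a boundary bond,
$\Vert\Theta(s)^{-1}b\,\Theta(s)-b\Vert\leq\varepsilon\Vert b\Vert$.
\end{lem}
\begin{pf}
We have $\Vert K_x\Vert\leq g$ and $K_x+K_x^\star\leq0$, which gives the first
bound. Put $\Theta_k(s)=e^{sK^{(k)}}e^{-s\hat K^{(k)}}$, $\Theta_{-1}=I$ and
$D_k=\Theta_k-\Theta_{k-1}$. For $k\geq1$, the operator $K^{(k)}-K^{(k-1)}$ has
norm at most $2g$ and commutes with $\Theta_{k-2}$. Therefore
$$D_k'=K^{(k)}D_k-D_k\hat K^{(k)}+\big[K^{(k)}-K^{(k-1)},D_{k-1}\big],\qquad
D_k(0)=0,$$
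and
$$\Vert D_k(s)\Vert\leq4g\int_0^se^{2kg(s-s')}\Vert D_{k-1}(s')\Vert\,ds'.$$
Since $\Vert D_0\Vert\leq2$, induction gives
$\Vert D_k(s)\Vert\leq2e^{2kgs}(4gs)^k/k!$. Finally $b$ commutes with
$\Theta_{\ell-1}$, so $\Theta^{-1}b\,\Theta-b=\Theta^{-1}[b,D_\ell]$.
\end{pf}

We can now prove the main estimate.

\begin{thm}\label{araki}
Let $d=1$. There is a universal constant $c_0$ such that, with
$\xi(t)=\exp\big(e^{c_0(1+gt)}\big)$,
$$\Delta_t^\Lambda(A,r)\leq4\,e^{-r/\xi(t)}$$
for all intervals $A\subset\Lambda$, all $r\geq0$ and all $t\geq0$.
\end{thm}
\begin{pf}
We may assume that $gt>0$ and $B\neq\emptyset$. Fold the chain: regard $A$ as one
site, numbered $0$, and merge the sites at distance $y$ from $A$ into one site $y$.
Each bond $\{y,y+1\}$ now has strength at most $2g$, and we write $g$ for this new
bound. The dimensions of the sites and the size of the terms inside $A$ will play
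no role.

Place $n=\lfloor r/(2\ell+3)\rfloor$ blocks among the sites $1,\ldots,r$, with one
spare site between consecutive blocks. Index them from left to right by
$I=\{1,\ldots,n\}$. We choose $\ell$ at the end, and it will satisfy
$\varepsilon\leq1/2$. A block is \textit{quiet} if its inner bonds have no click in
$[0,t]$. The set $Q$ of quiet blocks depends on $u$ only.

\medskip\noindent\textit{Step 1: quiet blocks are weak links.}
Fix the record and put $\tilde V_s=\prod_{i\in Q}\Theta_i(s)^{-1}V_s$. We have
$\Theta'=K^{(\ell)}\Theta-\Theta\hat K^{(\ell)}$, and $\Theta_i$ commutes with all
the terms other than those of its inner and boundary bonds. So $\tilde V$ follows
the same evolution as $V$, with two changes for each $i\in Q$. The central bond is
removed. On the two boundary bonds, each operator $b$ among $K_x$ and the $C_j$ is
replaced by $\Theta_i(s)^{-1}b\,\Theta_i(s)$.

Let $\tilde V(z)$ be the value at time $t$ when $b$ is replaced instead by
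$$b+z_i\big(\Theta_i(s)^{-1}b\,\Theta_i(s)-b\big),$$
and put $V(z)=\prod_{i\in Q}\Theta_i(t)\,\tilde V(z)$. Then $V(1,\ldots,1)=V_t$.
Define $\sigma_S$ from $V(z)$ and $\tilde\sigma_S$ from $\tilde V(z)$. Both vanish
unless $S\subset Q$.

If $i\in Q$ and $z_i=0$, nothing couples the two sides of the central bond of $i$.
Hence, for $i\in Q\setminus S$, the operator $\tilde\sigma_S$ is a tensor product
across this bond. Its left factor depends only on $u$ and on the part of $S$ to the
left of $i$. Its right factor depends on $S$ only through the part to the right.

\medskip\noindent\textit{Step 2: the size of the terms.}
Put $\theta=m^{-8}/2$, $\eta=\theta/m$ and $\delta=2\varepsilon m^2e^{12gt}$. We
claim that, for $U,I_0\subset I$,
\begin{equation}\label{size}
\int(1-\theta)^{|Q\cap I_0|}\,\Vert\sigma[U,\emptyset]\Vert_1\,d\nu\leq
\delta^{|U|}(1-\eta)^{|I_0\setminus U|}.
\end{equation}
Only records with $U\subset Q$ contribute. When $z_i=1$ outside $U$, we can undo
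the change of variables in the blocks of $Q\setminus U$. Then $V(z)$ is
$\prod_{i\in U}\Theta_i(t)$ times an evolution in which only the blocks of $U$ are
modified. Its coefficients do not depend on the record, and we set $\tilde C_j=0$
on the inner bonds of these blocks.

Take $|z_i|=R=1/\varepsilon$ on $U$. By Lemma \ref{local}, each modified operator
differs from $b$ by at most $\Vert b\Vert$. So each boundary bond of a block of $U$
contributes at most $2g+4g$ to
$\tilde K+\tilde K^\star+\sum\tilde C_j^\star\tilde C_j$. All the other
contributions are nonpositive. Apply Lemma \ref{norm} with $\beta=12g|U|$ and
$\gamma=(2\ell+1)g$ to the inner detectors of the blocks of $I_0\setminus U$. Since
$(R-1)^{-1}\leq2\varepsilon$ and $\Vert\Theta_i\Vert\leq m$, the bound
(\ref{cauchy}) gives (\ref{size}).

For disjoint $S$ and $I_0$, it follows from (\ref{mobius}) and (\ref{size}) that
\begin{equation}\label{size2}
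a(S,I_0):=\int(1-\theta)^{|Q\cap I_0|}\Vert\sigma_S\Vert_1\,d\nu\leq
\delta^{|S|}(1-\eta+\delta)^{|I_0|}(1+\delta)^{n-|S|-|I_0|}.
\end{equation}

\medskip\noindent\textit{Step 3: cancellation.}
A prime will indicate the record $(u,v')$ in place of $(u,v)$. Let $G_i$ be the
operator $\Theta_i(t)^\star\Theta_i(t)\otimes\Theta_i(t)^\star\Theta_i(t)$ on the
two copies of block $i$. As $\Gamma$ traces out the blocks,
$$\Gamma(\sigma\otimes\sigma')=\sum_{S,S'\subset Q}\Gamma\Big(\prod_{i\in Q}G_i
\cdot\tilde\sigma_S\otimes\tilde\sigma'_{S'}\Big).$$
For given $S,S'$, put $I_0=I\setminus(S\cup S')$. For $i\in Q\cap I_0$, write
$G_i=m^{-4}+(G_i-m^{-4})$ and expand the product. The terms are indexed by
$(S,S',D)$, where $D\subset Q\cap I_0$ is the set of blocks at which the scalar
$m^{-4}$ is chosen.

Suppose that $D\neq\emptyset$. Let $i=\min D$, and let $Y$ be the set of sites to
the left of the central bond of $i$. The operator $F_Y$ commutes with all the
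remaining factors $G_{i'}$ and $G_{i'}-m^{-4}$. Indeed each of them is symmetric in
the two copies and lies on one side of this bond. By Step 1, conjugating
$\tilde\sigma_S\otimes\tilde\sigma'_{S'}$ by $F_Y$ exchanges the parts of $S$ and
$S'$ to the left of $i$. This exchange preserves $S\cup S'$ and $D$, so it is an
involution on the indices. By (\ref{sign}) it reverses the sign. The terms with
$D\neq\emptyset$ therefore sum to zero.

For $D=\emptyset$, write
$G_i-m^{-4}=(\Theta_i^\star)^{\otimes2}M_i\,\Theta_i^{\otimes2}$ with
$$M_i=I-m^{-4}\big((\Theta_i\Theta_i^\star)^{-1}\big)^{\otimes2}.$$
Lemma \ref{local} gives $0\leq M_i\leq1-m^{-8}\leq(1-\theta)^2$. The corresponding
term is $\Gamma(\prod_{i\in Q\cap I_0}M_i\cdot\sigma_S\otimes\sigma'_{S'})$. Thus
\begin{equation}\label{pointwise}
\Vert\Gamma(\sigma\otimes\sigma')\Vert_1\leq2\sum_{S,S'\subset I}
(1-\theta)^{2|Q\cap I_0|}\,\Vert\sigma_S\Vert_1\,\Vert\sigma'_{S'}\Vert_1.
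\end{equation}

\medskip\noindent\textit{Step 4: summation.}
Insert (\ref{pointwise}) in Lemma \ref{copies}. Use the subadditivity of the square
root, the Cauchy--Schwarz inequality in $u$, and then (\ref{size2}). The resulting
sum factorizes over the blocks:
$$\Delta\leq2\sum_{S,S'}\sqrt{a(S,I_0)\,a(S',I_0)}\leq
2\Big(1-\eta+2\delta+2\sqrt{\delta(1+\delta)}\Big)^n.$$
Choose $\ell=\lceil30\,e^{45gt}\rceil$. Since $\ell!\geq(\ell/e)^\ell$,
$gt\leq e^{gt}$ and $4e^2\leq30$,
$$m^{18}\delta=8\,e^{34gt}\,\frac{(4gt\,e^{44gt})^\ell}{\ell!}\leq
8\,e^{34gt-\ell}\leq\frac1{400}.$$
In particular $\varepsilon\leq1/2$, and
$2\delta+2\sqrt{\delta(1+\delta)}\leq5\sqrt\delta\leq\eta/2$. We obtain
$$\Delta\leq2(1-\eta/2)^n\leq4\exp\left(-\frac r{4(2\ell+3)m^9}\right).$$
The denominator is at most $\xi(t)$ for a suitable universal $c_0$.
\end{pf}

\subsection{Short times in any dimension}

In higher dimension, an ordinary cluster expansion gives the same kind of estimate
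for a short time.

\begin{pr}\label{short}
There is $\tau_d>0$, depending only on $d$, such that for $gt\leq\tau_d$,
$$\Delta_t^\Lambda(A,r)\leq C_A\,2^{-r},\qquad C_A=4\cdot2^{2^d|A|}.$$
\end{pr}
\begin{pf}
Let $I$ be the set of terms of the box. Define $V(z)$ by multiplying $K_x$ and the
$C_j$, $j\in J_x$, by $z_x$. Take $\tau_d\leq1/4$ and $R=\tau_d^{-1/2}$. A term with
$|z_x|=R$ contributes at most $3R^2g$ to $\beta$ in Lemma \ref{norm}, and a term with
$z_x\in\{0,1\}$ contributes nothing. By (\ref{cauchy}),
$$\int\Vert\sigma[S,O]\Vert_1\,d\nu\leq\delta^{|S|},\qquad
\delta=2e^3\sqrt{\tau_d}.$$

Call two terms adjacent if their cubes meet. Expand
$\sigma\otimes\sigma'=\sum\sigma_S\otimes\sigma'_{S'}$. Let $G$ be the union of the
components of $S\cup S'$ which meet $A$. Let $Y$ be the union of $A$ and of the
cubes of $G$, and let $\bar G$ be the set of terms meeting $Y$. Then $\sigma_S$ and
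$\sigma'_{S'}$ are tensor products over $Y$ and its complement. A term which is
switched off gives the indicator that it has no click, and we put this indicator in
the first factor when the term is in $\bar G$.

If $|G|<r$, the cubes of $\bar G$ lie in $W$, so the factors on $Y$ depend on the
record only through $u$. Conjugation by $F_Y$ then exchanges $S\cap G$ and
$S'\cap G$. By (\ref{sign}), these pairs $(S,S')$ cancel in $\Gamma$.

For the other pairs, fix $G$, $G_1=S\cap G$ and $G_2=S'\cap G$. The parts of $S$ and
$S'$ outside $\bar G$ are free. By (\ref{mobius}), their sum gives
$\sigma[G_1,\bar G\setminus G_1]\otimes\sigma'[G_2,\bar G\setminus G_2]$. As in
Step 4 above,
$$\Delta\leq2\sum_{|G|\geq r}\ \sum_{G_1\cup G_2=G}\delta^{(|G_1|+|G_2|)/2}
=2\sum_{|G|\geq r}(2\sqrt\delta+\delta)^{|G|}.$$
A set $G$ with $k$ elements is determined by testing at most $2^d|A|+3^dk$ terms in
turn, starting from those which meet $A$. So there are at most $2^{2^d|A|+3^dk}$ such
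sets. Choose $\tau_d$ with $2^{3^d}(2\sqrt\delta+\delta)\leq1/2$.
\end{pf}

\section{The jump Belavkin equation on $\Z^d$}

\subsection{The probability framework}

For a state $\rho$ and a local self-adjoint $a$, put
$$\lambda_j(\rho)=\rho(C_j^\star C_j),\qquad b_j^a(\rho)=\rho(C_j^\star aC_j)-
\lambda_j(\rho)\rho(a),\qquad\kappa_j^a=b_j^a/\lambda_j,$$
with $\kappa_j^a=0$ where $\lambda_j=0$. We have $|\kappa^a_j|\leq2\Vert a\Vert$. So
$\lambda_j(\kappa_j^a)^2$ is continuous on $\cS$, as are $\lambda_j$ and $b_j^a$. As
in \cite{P1}, the counting processes are part of the solution.

\begin{df}\label{solution}
A solution of (\ref{belavkin}) on $[0,T]$ is defined on a filtered probability space
satisfying the usual conditions. It consists of an adapted c\`adl\`ag process
$(\rho_t)$ in $\cS$ and of counting processes $N_j$ without common jumps, such that
$\tilde N_j(t)=N_j(t)-\int_0^t\lambda_j(\rho_s)ds$ is a martingale and
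$$\rho_t(a)=\rho_0(a)+\int_0^t\rho_s(\cL a)\,ds+\sum_j\int_0^t\kappa_j^a(\rho_{s-})
\,d\tilde N_j(s)$$
for every local self-adjoint $a$. The series is required to converge in $L^2$.
\end{df}

Some averages of a solution obey a closed linear equation. Let $f=(f_j)$ be a family
of continuous functions from $[0,T]$ to $[0,1]$, all but finitely many equal to $1$.
Let $e_t$ be the product of the $f_j(s)$ over the clicks $(s,j)$ with $s\leq t$, and
put
$$\cL^f_sa=\cL a+\sum_j(f_j(s)-1)\,C_j^\star aC_j.$$

\begin{lem}\label{linear}
For every solution, $\alpha_t(a)=\E[e_t\rho_t(a)]$ satisfies
\begin{equation}\label{hierarchy}
\alpha_t(a)=\rho_0(a)+\int_0^t\alpha_s(\cL_s^fa)\,ds\qquad\textrm{for all local }a.
\end{equation}
Equation (\ref{hierarchy}) has at most one solution made of linear functionals with
$|\alpha_t(a)|\leq\Vert a\Vert$.
\end{lem}
\begin{pf}
We have $de_t=e_{t-}\sum_j(f_j-1)\,dN_j$. The predictable bracket of $\rho(a)$ with
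$\tilde N_j$ is $\int b_j^a(\rho_s)ds$. The product formula gives (\ref{hierarchy}).

For uniqueness we use Robinson's estimate \cite{Ro}. Each term of $\cL_s^f$ has norm
at most $3g$ and enlarges the support by at most one cube. After $i$ applications to
$a$, at most $3^d(M+i)$ terms act nontrivially, where $M$ depends only on $f$ and on
the support of $a$. Hence
\begin{equation}\label{robinson}
\Vert\cL^f_{s_1}\cdots\cL^f_{s_n}a\Vert\leq2^M(c_1g)^n\,n!\,\Vert a\Vert,\qquad
c_1=2\cdot3^{d+1}.
\end{equation}
Iterating (\ref{hierarchy}), two solutions which agree at time $t_0$ agree for
$0\leq t-t_0<1/(c_1g)$.
\end{pf}

We now construct the law of the record and the conditional state. This part holds for
every $d$ and $T$. Fix a box $W$. Let $T^L_s$ be the semigroup generated by the terms
of $\cL^f$ lying in $\Lambda_L$, with $f_j=0$ on $J(W)$ and $f_j=1$ elsewhere. It
consists of contractions of $\mathfrak A$. By (\ref{robinson}), $T_s^La$ converges as
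$L\to\infty$ for local $a$ and $s<1/(c_1g)$. The contraction and semigroup properties
extend this to all $a\in\mathfrak A$ and all $s$.

Put $\mathcal J_ja=C_j^\star aC_j$. For a record $u=((s_1,j_1),\ldots,(s_n,j_n))$ of
$J(W)$,
$$p_t^{L,W}(u,a):=\int\Tr[\sigma(u,v)a]\,\nu(dv)=\rho_0\big(T^L_{s_1}\mathcal J_{j_1}
T^L_{s_2-s_1}\cdots\mathcal J_{j_n}T^L_{t-s_n}a\big).$$
This is bounded by $g^n\Vert a\Vert$. So it converges, pointwise and in $L^1(\nu)$, to
a limit $p_t^W(u,a)$. The laws $p^W_T(u,I)\,\nu(du)$ are consistent and define a law
$P$ for the whole record. Under $P$ there are no common jumps and no jumps at fixed
times. The ratios $\pi^W_t(a)=p_t^W(\cdot,a)/p_t^W(\cdot,I)$ form a bounded martingale
in $W$. Their limit as $W$ increases to $\Z^d$ is a random state $\pi_t$, which we call
the \textit{filter}. It is a function of the record up to time $t$. By construction,
$$\alpha^f_t(a):=\E[e_t\pi_t(a)]=\lim_{L\to\infty}\E^L[e_t\rho_t^L(a)],$$
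so $\alpha^f$ is the solution of (\ref{hierarchy}).

\begin{pr}\label{extreme}
Let $N'$ be a random record and $\rho'$ a random state such that
$\E[e_t(N')\rho'(a)]=\alpha_t^f(a)$ for all $f$ and all local $a$. Then $N'$ has the
law $P$ on $[0,t]$, and the conditional mean of $\rho'$ given this part of the record
is $\pi_t(N')$. If $\pi_t$ is almost surely pure, then $\rho'=\pi_t(N')$ almost surely.
\end{pr}
\begin{pf}
The functions $e_t$ are stable under products and generate the $\sigma$-field of the
record up to time $t$. The first two statements follow by the monotone class theorem.
The conditional law of $\rho'$ is then a probability on $\cS$ with barycentre
$\pi_t(N')$. A probability on a compact convex set whose barycentre is an extreme point
is a Dirac mass \cite[Proposition 1.4]{Ph}.
\end{pf}

By Lemma \ref{linear}, this proposition applies to every solution. So purity of the
filter implies uniqueness.

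\subsection{Existence and uniqueness}

\begin{thm}\label{exist}
Suppose that $d=1$ and $T$ is arbitrary, or that $d$ is arbitrary and $gT\leq\tau_d$.
Then the filter has a c\`adl\`ag version which solves (\ref{belavkin}) on $[0,T]$. For
each $t$, the state $\pi_t$ is almost surely pure. For every solution, the record has
the law $P$ and $\rho_t=\pi_t(N)$ for all $t$, almost surely.

If $d=1$, and the local observables $a$ and $b$ are supported in $]-\infty,x]$ and
$]x+r,\infty[$, then
\begin{equation}\label{cluster}
\E\,\big|\pi_t(ab)-\pi_t(a)\pi_t(b)\big|\leq8\,\Vert a\Vert\,\Vert b\Vert\,
e^{-r/\xi(t)}.
\end{equation}
\end{thm}
\begin{pf}
By Theorem \ref{araki} or Proposition \ref{short}, we have
$\Delta_t^\Lambda(A,r)\leq C_Ae^{-cr}$ with $c>0$, uniformly in $\Lambda$ and in
$t\leq T$. Below, $a$ is self-adjoint, of norm at most one, and supported in a box $A$.
We write $W$ for the $r$-neighbourhood of $A$.

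\medskip\noindent\textit{Step 1: passage to the limit.}
Let $F$ be a bounded measurable function of the clicks of finitely many detectors, and
let $\Psi$ be continuous on $\cS^k$. We claim that
\begin{equation}\label{transfer}
\E^L\big[F\,\Psi(\rho^L_{t_1},\ldots,\rho^L_{t_k})\big]\longrightarrow
\E\big[F\,\Psi(\pi_{t_1},\ldots,\pi_{t_k})\big].
\end{equation}
By density, we may take $\Psi$ to be a Lipschitz function of finitely many expectations
of observables on $A$. By (\ref{conseq}), replacing $\rho^L$ by $\pi^{L,W}$ costs
$O(e^{-cr})$, uniformly in $L$. For fixed $W$ we let $L\to\infty$, using the convergence
of the densities $p^{L,W}$. Then we let $r\to\infty$. This proves (\ref{transfer}).
Together with (\ref{conseq}) and Theorem \ref{araki}, it gives (\ref{cluster}).

\medskip\noindent\textit{Step 2: purity and uniqueness.}
Consider the continuous function on $\cS$
$$d_r(\rho)=\big\Vert\rho_W^{1/2}\,(a-\rho(a))\,\rho_W^{1/2}\big\Vert_1.$$
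For a pure state of a box $\Lambda\supset W$, the Schmidt decomposition shows that
$d_r(\rho)$ is the supremum of $|\rho(ab)-\rho(a)\rho(b)|$ over the $b$ on
$\Lambda\setminus W$ of norm at most one. So (\ref{conseq}) and (\ref{transfer}) give
$\E\,d_r(\pi_t)\leq2C_Ae^{-cr}$. Almost surely, $d_r(\pi_t)\to0$ for all $a$ in a
countable set with dense span.

Suppose that $\pi_t=(\rho'+\rho'')/2$. Then $\rho'_W\leq2(\pi_t)_W$, so
$\rho'_W=(\pi_t)_W^{1/2}\,y\,(\pi_t)_W^{1/2}$ with $0\leq y\leq2$. It follows that
$|\rho'(a)-\pi_t(a)|\leq2d_r(\pi_t)$ for all $r$, and thus $\rho'=\pi_t$. The filter is
pure. By Lemma \ref{linear} and Proposition \ref{extreme}, every solution equals
$\pi_t(N)$ at each fixed time. Right continuity will extend this to all times.

\medskip\noindent\textit{Step 3: the equation.}
Put $M_t=\rho_t(a)-\rho_0(a)-\int_0^t\rho_s(\cL a)ds$. In a large finite box, the
processes
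\begin{equation}\label{mart}
M_t,\qquad\tilde N_j(t),\qquad M_t\tilde N_j(t)-\int_0^tb_j^a(\rho_s)\,ds
\end{equation}
are martingales, and
\begin{equation}\label{energy}
\E(M_t-M_s)^2=\sum_j\int_s^t\E\big[\lambda_j(\kappa_j^a)^2(\rho_{s'})\big]\,ds'.
\end{equation}
If $X_x$ is disjoint from $W$ and $j\in J_x$, then $b_j^a$ is the covariance of $a$ and
$C_j^\star C_j$. By (\ref{conseq}),
$$\sum_{j\in J_x}\E^L\big[\lambda_j(\kappa_j^a)^2\big]\leq2\sum_{j\in J_x}
\E^L|b_j^a|\leq4gC_Ae^{-cr}.$$
So the series in (\ref{energy}) converges uniformly in $L$ and in time. The intensities
are bounded by $g$, so the $N_j(T)$ are uniformly integrable. By (\ref{transfer}) and
Fubini's theorem, the martingale properties (\ref{mart}) and the identity
(\ref{energy}) hold for the filter, in the filtration of the record.

In particular $\E(M_t-M_s)^2\leq C|t-s|$. The processes (\ref{mart}) are continuous in
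$L^1$, so they remain martingales for the usual augmentation, and they have c\`adl\`ag
versions. Using countably many $a$, we get a c\`adl\`ag version of $(\pi_t)$.

The martingales $I_j=\int\kappa_j^a(\pi_{s-})\,d\tilde N_j$ are orthogonal. By
(\ref{mart}),
$$\E[M_tI_j(t)]=\E[I_j(t)^2]=\int_0^t\E\big[\lambda_j(\kappa_j^a)^2(\pi_s)\big]ds.$$
With (\ref{energy}), for every finite set $J'$ of detectors,
$$\E\Big(M_t-\sum_{j\in J'}I_j(t)\Big)^2=\sum_{j\notin J'}\E[I_j(t)^2].$$
The right side tends to zero as $J'$ increases. This is the required equation.
\end{pf}

In \cite{P1} the solution is a function of a Poisson random measure given in advance.
This remains true on the infinite chain. Let $(\mu_j)$ be independent Poisson random
measures on $\mathbb{R}_+^2$ with Lebesgue intensity, relative to a given filtration. We
say that a solution is \textit{driven} by $(\mu_j)$ if
$$N_j(t)=\int_0^t\int\mathbf 1_{0<y\leq\lambda_j(\rho_{s-})}\,\mu_j(ds,dy).$$
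In a finite box there is a unique such solution $(\rho^L,N^L)$, built from one jump to
the next \cite{P1,P2}.

\begin{thm}\label{strong}
Let $d=1$. There is a unique solution driven by $(\mu_j)$. It is defined for all times
and adapted to the filtration of the $\mu_j$. As $L\to\infty$, we have
$\rho^L_t(a)\to\rho_t(a)$ in $L^1$ for each local $a$. For each $j$ and $T$, the
probability that $N^L_j$ and $N_j$ differ on $[0,T]$ tends to zero.
\end{thm}
\begin{pf}
Fix $T$ and put $\xi=\xi(T)$. On an enlarged space, the solution of Theorem \ref{exist}
is driven by some Poisson measures. One gives each click a uniform height under the
graph of its intensity, and adds independent Poisson points above this graph
\cite[Lemma 4]{BM}.

Now take any driven solution, and put
$$D(t)=\sup_x\,\limsup_{L\to\infty}\,\sum_{j\in J_x}\int_0^t
\E\big|\lambda_j(\rho_s^L)-\lambda_j(\rho_s)\big|\,ds\leq gt.$$
The sum is the mean number of clicks of $J_x$ which belong to exactly one of the two
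records. Let $a$ have norm at most one and be supported in an interval $A$, with
$r$-neighbourhood $W$. We compare in turn
$$\rho^L_s(a),\quad\pi_s^{L,W}(a)(N^L),\quad\pi_s^W(a)(N^L),\quad\pi_s^W(a)(N),\quad
\rho_s(a).$$
The first difference has mean modulus at most $4e^{-r/\xi}$, by Theorem \ref{araki}. By
Jensen's inequality the same bound holds for $\pi_s^{L,W'}(a)-\pi_s^{L,W}(a)$ when
$W'\supset W$. Letting $L$ and then $W'$ grow, it holds for the last difference too,
since $\rho_s=\pi_s(N)$. The second difference tends to zero in mean, by the convergence
of the densities. The third vanishes if the two records agree in $W$ up to time $s$.
Therefore
\begin{equation}\label{compare}
\limsup_{L\to\infty}\E\big|\rho^L_s(a)-\rho_s(a)\big|\leq8e^{-r/\xi}+2(|A|+2r)D(s).
\end{equation}

Suppose that $D(t_0)=0$. Apply (\ref{compare}) with $A=X_x$ and $a$ proportional to
$C_j^\star C_j$. For every $r$ we get
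$$D(t)\leq g\int_{t_0}^t\big(8e^{-r/\xi}+4(r+1)D(s)\big)\,ds.$$
Gronwall's lemma gives $D(t)\leq8gT\exp\big(-r/\xi+4g(r+1)(t-t_0)\big)$. Letting
$r\to\infty$, we find $D(t)=0$ for $t-t_0<1/(4g\xi)$. After finitely many steps,
$D(T)=0$. This and (\ref{compare}) prove the two convergence statements.

So every driven solution is the limit of the same adapted functions of $(\mu_j)$. This
gives uniqueness. It also transfers the solution to any space carrying such measures.
\end{pf}

\subsection{Loss of uniqueness in dimension two}

Put a qubit at each site of $\Z^2$, with $Z|\pm1\rangle=\pm|\pm1\rangle$. Take no
Hamiltonian, and two detectors on each edge $e=\{x,y\}$:
$$C_{e,\pm}=\tfrac12(I\pm Z_xZ_y).$$
Each site starts in $(|+1\rangle+|-1\rangle)/\sqrt2$. For $d\geq3$, the same result
follows by placing independent copies on parallel planes.

\begin{thm}\label{counter}
For this model, equation (\ref{belavkin}) has a unique solution on $[0,\log2]$. On every
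longer interval it has two solutions with different laws.
\end{thm}
\begin{pf}
Take independent uniform signs $s_x$ and, on each edge, an independent Poisson clock of
rate one. A ring of $\{x,y\}$ is a click of the detector with sign $s_xs_y$. An edge is
open at time $t$ if it has rung, which has probability $1-e^{-t}$. We use the following
facts from \cite[Chapter 11]{Gr}. At time $\log2$ all the open clusters are almost surely
finite. At each later time there is almost surely a unique infinite cluster, and it
contains a circuit around any given finite set.

We define two states $\rho_t^{(0)}$ and $\rho_t^{(1)}$, both products over the clusters.
A finite cluster $Y$ carries the vector $(|s_Y\rangle+|-s_Y\rangle)/\sqrt2$. In
$\rho^{(1)}$ the infinite cluster carries the product state given by $s$. In $\rho^{(0)}$
it carries the equal mixture of the product states given by $s$ and $-s$. For
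$\rho^{(0)}$ we use the filtration of the record. For $\rho^{(1)}$ we add the signs on
the current infinite cluster.

In both filtrations, the signs of each finite cluster are known up to a flip, and these
flips are independent and uniform. So the two detectors of an edge joining distinct
clusters have intensity $1/2$. Inside a cluster, the detector with sign $s_xs_y$ has
intensity $1$ and the other has intensity $0$. These are the values $\lambda_j(\rho_t)$.

Fix a finite set $A$. The restriction of $\rho_t$ to $A$ is determined by $s$, by the
partition of $A$ into clusters, and by whether each of these clusters is contained in
$A$, finite, or infinite. These data evolve monotonically, so they change at most $3|A|$
times.

We claim that they change only at rings of finitely many edges. The clusters meeting $A$
are finite at time $\log2$, so they stay the same up to some rational time $t_1>\log2$.
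At time $t_1$, the infinite cluster contains a circuit around them. Before $t_1$, and
also after $t_1$, the data then depend only on the edges inside this circuit. This proves
the claim.

The claim holds almost surely for all finite $A$ at once. Hence $\rho_t$ is c\`adl\`ag,
and at a ring its left limit is the state defined without that ring. Projecting on the
observed value of $Z_xZ_y$ merges the two clusters of $x$ and $y$ according to the above
rule. So at each click of $j$, the process $\rho(a)$ jumps by $\kappa_j^a(\rho_{t-})$.
For $a$ on $A$, we obtain
$$\rho_t(a)=\rho_0(a)+\sum_j\int_0^t\kappa_j^a(\rho_{s-})\,dN_j(s),\qquad
\sum_j\int_0^t|\kappa_j^a(\rho_{s-})|\,dN_j(s)\leq6|A|\,\Vert a\Vert.$$
By the second bound, the compensators are absolutely summable in mean and the compensated
series converges in $L^2$. Since $\sum_\pm C_{e,\pm}^\star C_{e,\pm}=I$, summing edge by
edge gives $\sum_jb_j^a(\rho)=\rho(\cL a)$. So both processes are solutions.

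The state $\rho_t^{(0)}$ is a function of the record, so it is the filter, by Proposition
\ref{extreme}. It is pure for $t\leq\log2$, and the same proposition gives uniqueness up
to that time. For $t>\log2$ we have $\rho^{(0)}_t(Z_0)=0$, whereas
$|\rho_t^{(1)}(Z_0)|=1$ with positive probability.
\end{pf}

\noindent\textbf{Remark:} On $\Z$, the same detectors give
$\E|\pi_t(Z_0Z_r)-\pi_t(Z_0)\pi_t(Z_r)|=(1-e^{-t})^r$. So the correlation length can grow
exponentially in time, and (\ref{cluster}) cannot be improved to a linear light cone. Our
bound $\xi(t)$ is doubly exponential, and we do not know the optimal growth.

\section{Approximation and convergence theorem}

We return to the discrete model of Section \ref{discrete}. No estimate on its nonlinear
dynamics is needed. Once the filter is known to be pure, it is enough to prove the
convergence of linear averages. We view a record as a family of finite point measures on
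$[0,T]$, with the product of the weak topologies.

\begin{thm}\label{approx}
Suppose that $d=1$, or that $gT\leq\tau_d$. Let $t_1,\ldots,t_k\in[0,T]$. As $h\to0$ and
$L\to\infty$, at any relative speed,
$$\big(N^{h,L},\rho^{h,L}_{t_1},\ldots,\rho^{h,L}_{t_k}\big)\longrightarrow
\big(N,\rho_{t_1},\ldots,\rho_{t_k}\big)$$
in distribution, where $(\rho,N)$ is the solution of (\ref{belavkin}) on $\Z^d$.
\end{thm}
\begin{pf}
Fix $f$ and put $\alpha_t^{h,L}(a)=\E[e_t(N^{h,L})\rho_t^{h,L}(a)]$. One step of the model
acts on $a$ through $2^d$ layers of local maps. In these maps, the outcome $1$ of the
detector $j$ receives the weight $f_j$. The map of a term fixes $a$ if its cube is disjoint
from the support of $a$ and its weights equal $1$. So only a bounded number of terms take
part. By (\ref{kraus}), for $L$ large,
$$\alpha^{h,L}_{(n+1)h}(a)=\alpha^{h,L}_{nh}\big(a+h\,\cL^f_{(n+1)h}a\big)+O(h^2).$$
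The constant depends on $a$ and $f$, but not on $n$ or $L$.

Moreover $|\alpha_t^{h,L}(a)|\leq\Vert a\Vert$. By the Arzel\`a--Ascoli theorem and a
diagonal argument, every sequence has a subsequence which converges uniformly in $t$ for
each local $a$. Any limit solves (\ref{hierarchy}). By Lemma \ref{linear},
$\alpha^{h,L}_t(a)\to\alpha_t^f(a)$.

The mean number of clicks of each detector is at most $gT$, and $\cS$ is compact. So the
laws in the statement are tight. Let $(N',\rho'_1,\ldots,\rho'_k)$ be a limit point. The
function $e_T$ is continuous, so $\E[e_T(N')]=\alpha^f_T(I)$ for all $f$, and $N'$ has the
law $P$. In particular $N'$ has no click at the times $t_i$, and each $e_{t_i}$ is almost
surely continuous at $N'$. Hence
$$\E[e_{t_i}(N')\rho_i'(a)]=\alpha^f_{t_i}(a).$$
The filter is pure by Theorem \ref{exist}. Proposition \ref{extreme} gives
$\rho'_i=\pi_{t_i}(N')$, which identifies the limit.
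\end{pf}

\noindent\textbf{Remark:} The proof uses the discrete model only on fixed finite sets. The
limit is therefore unchanged by any modification of the interactions or measurements near
the boundary of $\Lambda_L$. On the chain, the quantum trajectory is independent of
boundary conditions at every finite time.

\begin{thebibliography}{99}
\bibitem{AKP} D. Aharonov, A. Kitaev, J. Preskill. Fault-tolerant quantum computation with
long-range correlated noise. \textit{Phys. Rev. Lett.} 96 (2006), 050504.
\bibitem{AM} M. Aizenman, S. Molchanov. Localization at large disorder and at extreme
energies: an elementary derivation. \textit{Comm. Math. Phys.} 157 (1993).
\bibitem{Ar} H. Araki. Gibbs states of a one dimensional quantum lattice.
\textit{Comm. Math. Phys.} 14 (1969).
\bibitem{AP} S. Attal, Y. Pautrat. From repeated to continuous quantum interactions.
\textit{Ann. Henri Poincar\'e} 7 (2006).
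\bibitem{BBA} Y. Bao, M. Block, E. Altman. Finite-time teleportation phase transition in
random quantum circuits. \textit{Phys. Rev. Lett.} 132 (2024), 030401.
\bibitem{BH} A. Barchielli, A. S. Holevo. Constructing quantum measurement processes via
classical stochastic calculus. \textit{Stochastic Process. Appl.} 58 (1995).
\bibitem{BFPP} T. Benoist, M. Fraas, Y. Pautrat, C. Pellegrini. Invariant measure for
stochastic Schr\"odinger equations. arXiv:1907.08485.
\bibitem{vdB} J. van den Berg. A uniqueness condition for Gibbs measures, with application
to the 2-dimensional Ising antiferromagnet. \textit{Comm. Math. Phys.} 152 (1993).
\bibitem{BGH} A. de Bouard, G. Guo, T. H\'erouard. Infinite dimensional mean-field Belavkin
equation: well-posedness and derivation. arXiv:2507.19231.
\bibitem{BM} P. Br\'emaud, L. Massouli\'e. Stability of nonlinear Hawkes processes.
\textit{Ann. Probab.} 24 (1996).
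\bibitem{BR} H. J. Briegel, R. Raussendorf. Persistent entanglement in arrays of interacting
particles. \textit{Phys. Rev. Lett.} 86 (2001), 910.
\bibitem{Da} E. B. Davies. \textit{Quantum Theory of Open Systems}. Academic Press, 1976.
\bibitem{Gr} G. Grimmett. \textit{Percolation}, second edition. Springer, 1999.
\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, G. H. Low. Quantum algorithm for
simulating real time evolution of lattice Hamiltonians. arXiv:1801.03922.
\bibitem{HMOF} R. Hamazaki, K. Mochizuki, H. Oshima, Y. Fuji. An introduction to monitored
quantum systems and quantum trajectories: spectrum, typicality, and phases.
arXiv:2512.19922.
\bibitem{Ko} V. N. Kolokoltsov. Quantum filtering and propagation of chaos for open quantum
systems, with applications to quantum feedback control and quantum mean-field games.
arXiv:2607.08507.
\bibitem{LB} N. Lang, H. P. B\"uchler. Entanglement transition in the projective transverse
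field Ising model. arXiv:2006.09748.
\bibitem{MR} C. M. Mora, R. Rebolledo. Basic properties of nonlinear stochastic
Schr\"odinger equations driven by Brownian motions. \textit{Ann. Appl. Probab.} 18 (2008).
\bibitem{NVZ} B. Nachtergaele, A. Vershynina, V. A. Zagrebnov. Lieb--Robinson bounds and
existence of the thermodynamic limit for a class of irreversible quantum dynamics.
\textit{Contemp. Math.} 552 (2011).
\bibitem{P1} C. Pellegrini. Existence, uniqueness and approximation for stochastic
Schr\"odinger equation: the Poisson case. arXiv:0709.3713.
\bibitem{P2} C. Pellegrini. Markov chains approximations of jump-diffusion quantum
trajectories. arXiv:0803.2593.
\bibitem{Ph} R. R. Phelps. \textit{Lectures on Choquet's Theorem}, second edition.
Springer, 2001.
\bibitem{RvH} P. Rebeschini, R. van Handel. Phase transitions in nonlinear filtering.
\textit{Electron. J. Probab.} 20 (2015).
\bibitem{Ro} D. W. Robinson. Statistical mechanics of quantum spin systems II.
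\textit{Comm. Math. Phys.} 7 (1968).
\bibitem{Vi} A. Visintin. Strong convergence results related to strict convexity.
\textit{Comm. Partial Differential Equations} 9 (1984).
\end{thebibliography}
\end{document}
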